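# Short proofs of Takahashi's classification theorems, including the Hopkins–Neeman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi classified the wide subcategories and the torsion-free classes of finitely generated modules over a commutative noetherian ring, and matched the former with the thick subcategories of perfect complexes. We prove both of his main theorems in full from textbook facts. Torsion-free classes are classified by one maximal-submodule argument. The other classifications follow from one dévissage lemma. In particular, the theorems of Gabriel and Hopkins–Neeman, which the original proof quotes, are proved along the way.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring. We write $\operatorname{Mod}R$ for the category of all modules, $\operatorname{mod}R$ for the finitely generated ones, $D(R)$ for the derived category and $\operatorname{Perf}R$ for the perfect complexes. Subcategories are nonempty, full and closed under isomorphisms.

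A subcategory of modules is

- *wide* ("coherent" in [Ta]) if it is closed under kernels, cokernels and extensions;
- *Serre* if it is closed under submodules, quotients and extensions;
- a *hereditary torsion class* ("torsion class" in [Ta]) if it is Serre and closed under arbitrary direct sums;
- a *torsion-free class* if it is closed under submodules and extensions.

A triangulated subcategory is *thick* if it is closed under direct summands.

The support of a complex is the union of the supports of its homology modules. For a subcategory, $\operatorname{Supp}$ and $\operatorname{Ass}$ denote the unions over its objects. For $S\subseteq\operatorname{Spec}R$, let $\operatorname{mod}_SR$, $\operatorname{Mod}_SR$ and $\operatorname{Perf}_SR$ consist of the objects with support contained in $S$.

The main results of [Ta] are the following.

**Theorem A.** *Every wide subcategory of $\operatorname{mod}R$ is Serre. The maps sending $S$ to $\operatorname{mod}_SR$, $\operatorname{Mod}_SR$ and $\operatorname{Perf}_SR$ are lattice isomorphisms from the specialization-closed subsets of $\operatorname{Spec}R$ onto, respectively,*

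1. *the wide (equivalently, Serre) subcategories of $\operatorname{mod}R$;*
2. *the hereditary torsion classes of $\operatorname{Mod}R$;*
3. *the thick subcategories of $\operatorname{Perf}R$.*

*In each case the inverse is $\operatorname{Supp}$. The specialization-closed subsets are exactly the complements of intersections of quasi-compact open subsets.*

**Theorem B.** *The map*
$$S\longmapsto\Phi(S)=\{M\in\operatorname{mod}R:\operatorname{Ass}M\subseteq S\}$$
*is a lattice isomorphism from the subsets of $\operatorname{Spec}R$ onto the torsion-free classes of $\operatorname{mod}R$, with inverse $\operatorname{Ass}$. It restricts to the isomorphism of Theorem A(1).*

### Previous proofs

*Theorem B.* Takahashi [Ta, §4] uses primary decomposition to reduce to a single associated prime $\mathfrak p$. He then builds a descending chain of kernels of maps to powers of $R/\mathfrak p$, and stops it by localizing and using finite length. Iima, Matsui, Shimada and Takahashi [IMST, §3] use the same chain. Krause [Kr, §2] gives a short proof that passes to $\operatorname{Mod}R$ and uses the structure theory of injective modules. For generalizations to algebras and schemes, see [IK, Sa].

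*Theorem A.* That wide subcategories are Serre already has a short proof [Ta, Theorem 3.1]. Zhao [Zh, Proposition 2.1] recently recast it as a finite induction and extended it to coherent rings. Stronger closure criteria are in [SW] and [IMST, §2]. The classification of Serre subcategories and hereditary torsion classes is due to Gabriel [Ga].

The hard part of Theorem A is (3), the theorem of Hopkins [Hop] and Neeman [N1]. It is an input to [Hov], [Ta] and [Zh]. The proofs I know use one of the following:

- the tensor nilpotence theorem [Hop, N1, Th];
- the classification of localizing subcategories of $D(R)$, followed by passage to compact objects [N1, BIK1];
- local cohomology and a local-global principle for cohomological functors [BIK2].

### What is new

The contribution is in the proofs.

1. **Theorem B** is proved by enlarging a maximal submodule (Proposition 1). That argument uses only the ascending chain condition and the existence of an associated prime. It needs no primary decomposition, localization, length or injective modules.
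2. **Theorem A** is deduced from a single dévissage (Lemma 2), applied in the same way to modules and to perfect complexes. The obstacle for perfect complexes is that $R/\mathfrak p$ need not be perfect, and Lemma 3 removes it. No nilpotence theorem, Bousfield localization, Brown representability or local cohomology is needed, and no classification theorem is quoted.

I have not seen the proof of Proposition 1, or this route to the Hopkins–Neeman theorem, elsewhere. The two lemmas have clear antecedents. Lemma 2 is a version for complexes of Grothendieck's dévissage [EGA, §3.1], and a similar induction for modules, using $X/\mathfrak pX$, appears in [IMST, §2]. The factorization property in Lemma 3 comes from Neeman's study of localizing subcategories generated by compact objects [N2, §2]. We take it as a definition, which lets us avoid that theory.

## 2. Background

We use the following textbook facts. For (a) and (b), see [Ma, §6].

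**(a)** A nonzero module has an associated prime $\mathfrak p$, that is, a submodule isomorphic to $R/\mathfrak p$. One has $\operatorname{Ass}R/\mathfrak p=\{\mathfrak p\}$, and $\operatorname{Ass}L\subseteq\operatorname{Ass}M\subseteq\operatorname{Ass}L\cup\operatorname{Ass}M/L$ for $L\subseteq M$.

**(b)** A finitely generated module $M$ has a finite filtration with factors $R/\mathfrak p$, where $\mathfrak p\in\operatorname{Supp}M$. Its support consists of the primes that contain an associated prime of $M$.

**(c)** Complexes are indexed homologically, and a perfect complex $P$ is always represented by a bounded complex of finitely generated projectives. Every morphism out of $P$ in $D(R)$ is represented by a chain map, and $P\otimes_R-$ preserves quasi-isomorphisms. The Koszul complex on generators of $\mathfrak p$ is perfect and has support $V(\mathfrak p)$.

**(d)** If $Y$ is a finitely generated module or a perfect complex and $\mathfrak p\in\operatorname{Supp}Y$, then $\mathfrak p\in\operatorname{Supp}(Y/\mathfrak pY)$.

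For a module, (d) is Nakayama's lemma. For a perfect complex, let $n$ be least with $H_n(Y_{\mathfrak p})\ne0$. The exact part of $Y_{\mathfrak p}$ below degree $n$ splits off, so $H_n(Y/\mathfrak pY)_{\mathfrak p}\cong H_n(Y_{\mathfrak p})/\mathfrak pH_n(Y_{\mathfrak p})$. This is nonzero, again by Nakayama's lemma.

Finally, mutually inverse order-preserving maps preserve joins and meets. All the maps in Theorems A and B preserve inclusions, so it suffices to show that they are mutually inverse.

## 3. Proof of Theorem B

**Proposition 1.** *Let $\mathcal X\subseteq\operatorname{mod}R$ be a torsion-free class and let $M\in\operatorname{mod}R$. If $R/\mathfrak p\in\mathcal X$ for every $\mathfrak p\in\operatorname{Ass}M$, then $M\in\mathcal X$.*

*Proof.* Let $L$ be maximal among the submodules of $M$ that lie in $\mathcal X$, and suppose $L\ne M$. By (a), there is $L\subset N\subseteq M$ with $N/L\cong R/\mathfrak p$ for some prime $\mathfrak p=(a_1,\dots,a_r)$. Consider
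$$\varphi\colon N\to L^r,\qquad x\mapsto(a_1x,\dots,a_rx).$$

If $\ker\varphi\subseteq L$, then both $\ker\varphi$ and $\operatorname{im}\varphi$ lie in $\mathcal X$, so $N\in\mathcal X$.

Otherwise, choose $x\in\ker\varphi\setminus L$. Then $\mathfrak px=0$. Also $ax\in L$ implies $a\in\mathfrak p$, since every nonzero element of $N/L\cong R/\mathfrak p$ has annihilator $\mathfrak p$. Hence $Rx\cong R/\mathfrak p$ and $L\cap Rx=0$. So $\mathfrak p\in\operatorname{Ass}M$, and $L\oplus Rx\in\mathcal X$.

Both cases contradict the maximality of $L$. ∎

*Proof of Theorem B.* By (a), $\Phi(S)$ is a torsion-free class and $\operatorname{Ass}\Phi(S)=S$. Conversely, a torsion-free class $\mathcal X$ contains $R/\mathfrak p$ for every $\mathfrak p\in\operatorname{Ass}\mathcal X$, because it is closed under submodules. Proposition 1 gives $\Phi(\operatorname{Ass}\mathcal X)=\mathcal X$. If $S$ is specialization-closed, then $\Phi(S)=\operatorname{mod}_SR$ by (b), so $\Phi$ restricts to the map of Theorem A(1). ∎

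## 4. Two lemmas

Call a complex *finite* if it is bounded and its terms are finitely generated.

**Lemma 2 (dévissage).** *Let $\mathcal N\subseteq D(R)$ be thick and let $S\subseteq\operatorname{Spec}R$ be specialization-closed. Suppose that, for each $\mathfrak p\in S$, the subcategory $\mathcal N$ contains a finite complex $C$ of $R/\mathfrak p$-modules with $\mathfrak p\in\operatorname{Supp}C$. Then $\mathcal N$ contains every finite complex with support in $S$.*

*Proof.* A finite complex $Z$ is an iterated extension of shifts of its homology modules. So by (b),
$$Z\in\mathcal N\quad\text{whenever } R/\mathfrak q\in\mathcal N\text{ for all }\mathfrak q\in\operatorname{Supp}Z.\tag{$*$}$$
It therefore suffices to show that $R/\mathfrak p\in\mathcal N$ for all $\mathfrak p\in S$.

Suppose that $\mathfrak p\in S$ is a maximal counterexample, and take $C$ as in the hypothesis. Then $H_*(C)_{\mathfrak p}$ is a nonzero finite-dimensional vector space over the fraction field of $R/\mathfrak p$. Choose cycles of $C$, of degrees $n_1,\dots,n_m$, whose classes form a basis. They define a chain map
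$$E=\bigoplus_{i=1}^m\Sigma^{n_i}R/\mathfrak p\longrightarrow C$$
that becomes a quasi-isomorphism after localizing at $\mathfrak p$.

Its cone is a finite complex with support in $V(\mathfrak p)\setminus\{\mathfrak p\}\subseteq S$. The cone lies in $\mathcal N$ by $(*)$ and the maximality of $\mathfrak p$. Hence $E\in\mathcal N$. Since $m\ge1$ and $\mathcal N$ is thick, $R/\mathfrak p\in\mathcal N$, a contradiction. ∎

To apply this to perfect complexes, we enlarge a thick subcategory of $\operatorname{Perf}R$ without adding any perfect objects.

**Lemma 3.** *Let $\mathcal T\subseteq\operatorname{Perf}R$ be thick. Let $\mathcal T^+$ consist of those $Z\in D(R)$ such that every morphism from a perfect complex to $Z$ factors through an object of $\mathcal T$. Then:*

1. *every perfect complex in $\mathcal T^+$ lies in $\mathcal T$;*
2. *$\mathcal T^+$ is thick;*
3. *$Y\otimes_RM\in\mathcal T^+$ for all $Y\in\mathcal T$ and $M\in\operatorname{mod}R$.*

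*Proof.* (1) The identity of such a complex factors through an object of $\mathcal T$, so the complex is a direct summand of that object.

(2) Clearly $\mathcal T^+$ contains $0$ and is closed under shifts and direct summands. It remains to treat extensions. Let
$$A\xrightarrow{\alpha}B\xrightarrow{\beta}C\to\Sigma A$$
be an exact triangle with $A,C\in\mathcal T^+$, and let $f\colon P\to B$ be a morphism with $P$ perfect.

The map $\beta f$ factors through some $P\to T$ with $T\in\mathcal T$. Complete this to a triangle $P'\xrightarrow{u}P\to T\to\Sigma P'$. Then $P'$ is perfect and $\beta fu=0$, so $fu=\alpha g$ for some $g\colon P'\to A$.

The same construction applied to $g$ gives $v\colon P''\to P'$ with cone in $\mathcal T$ and $gv=0$. Thus $fuv=0$, so $f$ factors through the cone of $uv$. By the octahedral axiom, that cone is an extension of the cones of $u$ and $v$, so it lies in $\mathcal T$.

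(3) Let $F\to M$ be a resolution by finitely generated free modules. By (c), $Y\otimes M\cong Y\otimes F$ in $D(R)$, and any morphism from a perfect complex $P$ to $Y\otimes F$ is represented by a chain map. Since $P$ and $Y$ are bounded, this chain map lands in the subcomplex
$$Y\otimes(F_n\to\cdots\to F_0)$$
for large $n$. That subcomplex is a finite iterated extension of shifts of $Y$, so it lies in $\mathcal T$. ∎

## 5. Proof of Theorem A

Let $S$ be specialization-closed. By exactness of localization, $\operatorname{mod}_SR$ is Serre (hence wide), $\operatorname{Mod}_SR$ is a hereditary torsion class, and $\operatorname{Perf}_SR$ is thick. Each has support exactly $S$: for $\mathfrak p\in S$, the first two contain $R/\mathfrak p$, and the third contains the Koszul complex on generators of $\mathfrak p$.

The support of any subcategory is specialization-closed. So it remains to show that a subcategory of each of the three kinds contains every object supported within its support.

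**(1) Wide subcategories.** Let $\mathcal X\subseteq\operatorname{mod}R$ be wide and put $S=\operatorname{Supp}\mathcal X$. Let $\mathcal N$ consist of the complexes whose homology modules all lie in $\mathcal X$. It is triangulated by the long exact homology sequence. It is thick because a direct summand of a module is the kernel of an idempotent endomorphism.

For $\mathfrak p=(a_1,\dots,a_r)\in S$, choose $Y\in\mathcal X$ with $\mathfrak p\in\operatorname{Supp}Y$. Then
$$Y/\mathfrak pY=\operatorname{coker}\bigl((a_1,\dots,a_r)\colon Y^r\to Y\bigr)\in\mathcal X .$$
By (d) and Lemma 2, $\operatorname{mod}_SR\subseteq\mathcal N$. Thus $\mathcal X=\operatorname{mod}_SR$. In particular, $\mathcal X$ is Serre.

**(2) Hereditary torsion classes.** Let $\mathcal U$ be one and put $S=\operatorname{Supp}\mathcal U$. A module is a quotient of the direct sum of its finitely generated submodules. So it lies in $\mathcal U$ exactly when they all do, and its support is the union of theirs. Hence the wide subcategory $\mathcal U\cap\operatorname{mod}R$ has support $S$. It equals $\operatorname{mod}_SR$ by (1), and therefore $\mathcal U=\operatorname{Mod}_SR$.

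**(3) Thick subcategories.** Let $\mathcal T\subseteq\operatorname{Perf}R$ be thick and put $S=\operatorname{Supp}\mathcal T$. For $\mathfrak p\in S$, choose $Y\in\mathcal T$ with $\mathfrak p\in\operatorname{Supp}Y$. By Lemma 3, the thick subcategory $\mathcal T^+$ contains
$$Y/\mathfrak pY=Y\otimes_RR/\mathfrak p .$$
By (d) and Lemma 2, $\operatorname{Perf}_SR\subseteq\mathcal T^+$. Lemma 3(1) now gives $\mathcal T=\operatorname{Perf}_SR$.

Finally, every open subset of the noetherian space $\operatorname{Spec}R$ is quasi-compact. The complements of intersections of quasi-compact open sets are therefore the unions of closed sets. These are exactly the specialization-closed sets. ∎

## 6. Two remarks

Neither remark is needed for the proofs above.

**The isomorphisms are those of [Ta].** Takahashi, following Hovey [Hov], uses the maps
$$S\mapsto\operatorname{Mod}_SR,\qquad \mathcal U\mapsto\mathcal U\cap\operatorname{mod}R,\qquad \mathcal X\mapsto\{P\in\operatorname{Perf}R: H_i(P)\in\mathcal X\text{ for all }i\}.$$
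These send $S$ successively to $\operatorname{Mod}_SR$, $\operatorname{mod}_SR$ and $\operatorname{Perf}_SR$. His maps in the other direction take the support, the generated hereditary torsion class, and the wide subcategory generated by the homology modules. By Theorem A, the wide subcategory or hereditary torsion class generated by a family corresponds to the union of the supports of its members. So these maps are the inverses, which is the precise form of Theorem A given in [Ta, Theorem 3.6].

**Wide implies Serre, without complexes.** Takahashi stresses that his proof of this implication avoids derived categories. The maximal-submodule method also gives such a proof, and needs neither direct sums nor extensions:

> *A subcategory $\mathcal X\subseteq\operatorname{mod}R$ that is closed under cokernels of endomorphisms is closed under quotients.*

Indeed, let $M\subseteq X\in\mathcal X$, and choose $L\subseteq M$ maximal with $X/L\in\mathcal X$. Suppose $L\ne M$. For finitely generated $U$ and $V$ one has $\operatorname{Ass}\operatorname{Hom}(U,V)=\operatorname{Supp}U\cap\operatorname{Ass}V$ [BH, Exercise 1.2.27]. So there is a nonzero map $X/L\to M/L\subseteq X/L$. As an endomorphism of $X/L$, it has cokernel $X/L'$ with $L\subsetneq L'\subseteq M$, contradicting maximality. Hence $X/M\in\mathcal X$. If $\mathcal X$ is also closed under kernels, then $M=\ker(X\to X/M)\in\mathcal X$.
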